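\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\clString}{\textsc{Closest String}\xspace}
\newcommand{\clique}{\textsc{Clique}\xspace}
\newcommand{\Cnst}{\mathcal{S}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the lower bounds for approximating\\ \textsc{Closest String}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\clString asks for the center of a smallest Hamming ball containing a given
family of strings. Cygan, Lokshtanov, Pilipczuk, Pilipczuk, and Saurabh
[SWAT'16] showed that, already for binary strings, the problem has no
efficient polynomial-time approximation scheme unless
$\mathrm{FPT}=\mathrm{W[1]}$, and no scheme running in time
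$f(\eps)\cdot N^{o(1/\eps)}$ unless the Exponential Time Hypothesis fails.
We give a short and elementary proof of their theorem. The original reduction
from \clique forces each block of a solution to lie near the codeword of a
vertex. We let \emph{every} possible block stand for some vertex, so nothing
has to be forced and a single kind of constraint suffices. The new reduction
also runs in polynomial time, while the original one is exponential in the
size of the clique.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of \clString is a family $\Cnst$ of strings of a common length
$L$. The \emph{radius} of a string $w$ of length $L$ is the largest Hamming
distance from $w$ to a member of $\Cnst$, and the goal is to find a string of
minimum radius. An instance $(\Cnst,L,d)$ of the decision version asks whether
radius at most $d$ can be attained. Throughout, the alphabet is $\{0,1\}$ and
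$N$ denotes the size of the instance.

Li, Ma, and Wang~\cite{LMW} found a \emph{polynomial-time approximation
scheme} (PTAS) for the problem. Improvements by Andoni, Indyk, and
P\u{a}tra\c{s}cu~\cite{AIP} and by Ma and Sun~\cite{MS} brought the time
needed for a $(1+\eps)$-approximation down to $N^{\Oh(1/\eps^2)}$. It is
natural to ask for an \emph{efficient} scheme (EPTAS), whose running time
would be $f(\eps)\cdot N^{\Oh(1)}$ with $f$ computable.

The usual way to exclude an EPTAS is to prove W[1]-hardness with the optimum
as the parameter. This route is closed here, since \clString is
fixed-parameter tractable in $d$~\cite{GNR}; see~\cite{FH} for a recent
randomized algorithm with running time $4^d\cdot N^{\Oh(1)}$. It is enough,
however, to reduce from \clique with a relative gap that depends only on the
size of the clique. This approach was suggested by Marx~\cite{Marx} and
applied to \textsc{Consensus Patterns} by Boucher, Lo, and
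Lokshtanov~\cite{BLL}. Cygan et al.~\cite{CLPPS} used it to settle the
question for \clString.

\paragraph*{Our contribution}
We give a simpler proof of their result, which reads as follows.

\begin{theorem}[Cygan et al.~\cite{CLPPS}]\label{thm:hardness}
Consider \clString over the binary alphabet.
\begin{itemize}
\item If it admits an EPTAS, then $\mathrm{FPT}=\mathrm{W[1]}$.
\item If it admits a PTAS with running time $f(\eps)\cdot N^{o(1/\eps)}$ for
a computable $f$, then the Exponential Time Hypothesis (ETH) fails.
\end{itemize}
\end{theorem}

The substance of the theorem is the reduction below. In~\cite{CLPPS} it is
obtained with running time $2^k\cdot n^{\Oh(1)}$ and with a larger constant in
place of $10$.

\begin{theorem}\label{thm:main}
Given an $n$-vertex graph $G$ and a positive integer $k$, one can compute
deterministically, in time $n^{\Oh(1)}$, a binary instance $(\Cnst,L,d)$ of
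\clString such that:
\begin{itemize}
\item if $G$ has a $k$-clique, then some $w\in\{0,1\}^L$ has radius at
most $d$;
\item otherwise, every $w\in\{0,1\}^L$ has radius greater than
$(1+\frac{1}{10k})\cdot d$.
\end{itemize}
\end{theorem}

Our proof of Theorem~\ref{thm:main} relies on no outside result. To pass to
Theorem~\ref{thm:hardness} we need the same two textbook facts as
in~\cite{CLPPS}.

\begin{theorem}[{see \cite[Theorem 13.25 and Corollary 14.23]{book}}]
\label{thm:clique}
Let $g$ be a computable function. An algorithm for \clique with running time
$g(k)\cdot n^{\Oh(1)}$ implies $\mathrm{FPT}=\mathrm{W[1]}$, and one with
running time $g(k)\cdot n^{o(k)}$ implies that ETH fails.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
Run the scheme with $\eps=\frac1{10k}$ on the instance given by
Theorem~\ref{thm:main}. The returned string has radius at most $(1+\eps)d$ if
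and only if $G$ has a $k$-clique. As $N=n^{\Oh(1)}$, this solves \clique in
time $f(\frac1{10k})\cdot n^{\Oh(1)}$ in the first case and
$f(\frac1{10k})\cdot n^{o(k)}$ in the second. Now apply
Theorem~\ref{thm:clique}.
\end{proof}

Refutations of ETH have recently been announced; see~\cite{SH} for an account.
They do not affect Theorem~\ref{thm:main}, which is unconditional. The
argument above gives the second lower bound under the sole assumption that
\clique has no algorithm with running time $g(k)\cdot n^{o(k)}$.

Let us explain where the simplification comes from. The only earlier proof we
know of is that of~\cite{CLPPS}, and we keep its layout. Vertices receive
balanced codewords of logarithmic length, a solution has $k$ blocks, and a
non-edge is excluded by a string that is complemented on two blocks and
constant on each of the others. Most of the work in~\cite{CLPPS} goes into
forcing every block of a solution to be close to a codeword. This takes a
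second family of constraints, built from a set of ``forbidden strings'', and a
lemma on the geometry of that set. It also takes an extra block, and three
jointly chosen constants, to make the two families agree on a common radius.

We drop all of this. Every possible block is decoded to some vertex, and we
exclude every pair of blocks that decodes to a non-edge, whether or not these
blocks are codewords. Soundness then holds for an arbitrary decoding map. The
code matters only for completeness, where a lower bound on its distance
replaces the near-orthogonality used in~\cite{CLPPS}. Finally, we fill all the
remaining blocks of a constraint with one common letter, which removes the
factor $2^k$.

The individual ingredients have precedents. The code comes from Gilbert's
greedy argument~\cite{Gilbert}. Pairing each bit with its complement is a
standard trick, used for this problem by Frances and Litman~\cite{FL}.
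Decoding arbitrary strings to labels is familiar from alphabet reduction for
PCPs, as in~\cite{Dinur}. Abboud et al.~\cite{AFGKS} list all locally
falsifying assignments, padded with constant blocks, in a lower bound for
\emph{exact} \clString. Goswami et al.~\cite{GLMMPS} reduce \clique to exact
\textsc{Farthest String} over an unbounded alphabet, using one string for each
pair of positions and each non-edge.

\paragraph*{Notation.}
Logarithms are binary. We write $\Ham(x,y)$ for the Hamming distance, and
$\overline{y}$ for the string obtained by flipping all bits of $y$. Thus
$\Ham(x,\overline{y})=\ell-\Ham(x,y)$ for strings of length $\ell$. A string
is \emph{balanced} if exactly half of its bits are ones. Graphs are simple, so
$uv\notin E(G)$ holds in particular when $u=v$.

\section{Decoding gadget}\label{sec:gadget}

We label all strings of a certain logarithmic length by vertices, so that each
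vertex owns a large ball with a balanced center.

\begin{lemma}\label{lem:decoding}
Let $V$ be a set of size $n\geq2$, and put $r=\lceil\log n\rceil$ and
$\ell=10r$. In time $n^{\Oh(1)}$ one can compute balanced strings
$x_v\in\{0,1\}^\ell$, for $v\in V$, and a map $D\colon\{0,1\}^\ell\to V$ such
that $D(y)=v$ whenever $\Ham(x_v,y)\leq r$.
\end{lemma}

\begin{proof}
The number of strings within distance $r$ of a given $p\in\{0,1\}^{5r}$ is at
most
\[
\sum_{q\in\{0,1\}^{5r}}2^{\,r-\Ham(p,q)}
=2^r\Bigl(1+\frac12\Bigr)^{5r}=\Bigl(\frac{243}{16}\Bigr)^r<16^r .
\]
There are $32^r\geq n\cdot16^r$ strings of length $5r$. Hence we can pick
strings $p_v\in\{0,1\}^{5r}$, for $v\in V$, one after another, each at
distance more than $r$ from all the earlier ones.

Let $x_v$ be the concatenation of $p_v$ and $\overline{p_v}$. These strings
are balanced and their pairwise distances exceed $2r$. So for each
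$y\in\{0,1\}^\ell$, at most one $v$ satisfies $\Ham(x_v,y)\leq r$. Let $D(y)$
be this $v$ if it exists, and an arbitrary element of $V$ otherwise. Since
$2^\ell\leq(2n)^{10}$, exhaustive search carries out all these steps in
polynomial time.
\end{proof}

\section{Main construction}\label{sec:construction}

We now prove Theorem~\ref{thm:main}. If $k=1$ or $k>n$, the answer is
immediate, and we output $(\{000\},3,1)$ or $(\{000,111\},3,1)$ according to
whether it is yes or no. So let $2\leq k\leq n$, and take $r$, $\ell$, $x_v$,
and $D$ from Lemma~\ref{lem:decoding} applied to $V(G)$.

Put $L=k\ell$, and view each $w\in\{0,1\}^L$ as a sequence of $k$
\emph{blocks} $w_1,\ldots,w_k$ of length $\ell$. We think of $w$ as proposing
the clique $D(w_1),\ldots,D(w_k)$. Each string of $\Cnst$ will penalize one
way in which two blocks can fail to propose an edge.

Formally, for all $1\leq i<j\leq k$, all $y,z\in\{0,1\}^\ell$ with
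$D(y)D(z)\notin E(G)$, and both $b\in\{0,1\}$, the family $\Cnst$ contains the
string $s(i,j,y,z,b)$ that has
\begin{itemize}
\item $\overline{y}$ as its $i$th block and $\overline{z}$ as its $j$th
block, and
\item the letter $b$ at all other positions.
\end{itemize}
There are at most $k^2\cdot 2^{2\ell}=n^{\Oh(1)}$ such strings, and they can
be listed in polynomial time. The target radius is
\[
d=2\ell+(k-2)\ell/2-r=(5k+9)\,r .
\]

\begin{lemma}\label{lem:completeness}
If $G$ has a $k$-clique, then some $w\in\{0,1\}^L$ has radius at most $d$.
\end{lemma}

\begin{proof}
Let $c_1,\ldots,c_k$ form a clique, and let $w$ have blocks
$x_{c_1},\ldots,x_{c_k}$. Consider any $s=s(i,j,y,z,b)\in\Cnst$. Since
$c_ic_j$ is an edge and $D(y)D(z)$ is not, we have $D(y)\neq c_i$ or
$D(z)\neq c_j$. By Lemma~\ref{lem:decoding}, one of $\Ham(x_{c_i},y)$ and
$\Ham(x_{c_j},z)$ exceeds $r$. On each of the other $k-2$ blocks, $w$ is
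balanced and $s$ is constant. Therefore
\[
\Ham(w,s)=\bigl(\ell-\Ham(x_{c_i},y)\bigr)+\bigl(\ell-\Ham(x_{c_j},z)\bigr)
+(k-2)\ell/2<d . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:soundness}
If $G$ has no $k$-clique, then every $w\in\{0,1\}^L$ has radius at least
$d+r$.
\end{lemma}

\begin{proof}
The vertices $D(w_1),\ldots,D(w_k)$ do not form a $k$-clique, so
$D(w_i)D(w_j)\notin E(G)$ for some $i<j$. Hence $\Cnst$ contains
$s(i,j,w_i,w_j,0)$ and $s(i,j,w_i,w_j,1)$. Both differ from $w$ at all $2\ell$
positions of blocks $i$ and $j$. At each of the other $(k-2)\ell$ positions,
exactly one of them differs from $w$. So one of the two is at distance at
least $2\ell+(k-2)\ell/2=d+r$ from $w$.
\end{proof}

As $k\geq2$, we have $d+r=(1+\frac1{5k+9})\,d>(1+\frac1{10k})\,d$. Together
with Lemmas~\ref{lem:completeness} and~\ref{lem:soundness}, this proves
Theorem~\ref{thm:main}.

\section{Conclusions}\label{sec:conclusions}

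Both lower bounds of Cygan et al.\ follow from a polynomial-time reduction
that uses a greedy code and one family of constraints. The relative gap is
still of order $1/k$, because a missing edge is visible on only two of the $k$
blocks. The argument therefore does not answer the question, raised
in~\cite{CLPPS}, of where between $1/\eps$ and $1/\eps^2$ the best exponent of
a PTAS for \clString lies.

\end{document}
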